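# A short proof of the De Rham theorem for extended $L^2$ cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber's De Rham theorem states that the smooth and the Sobolev De Rham complexes of a flat Hilbertian bundle over a closed manifold are chain homotopy equivalent to the Čech complex of any finite good cover. We prove both statements, in full generality, by one elementary argument. The only analytic estimate of substance is a bound on one explicit scalar Fourier multiplier. No Laplacian, heat operator or pseudodifferential calculus is needed.

&nbsp;

The $L^2$ invariants of a closed manifold can be defined either by cochains or by differential forms. J. Dodziuk [D] proved that the two definitions give the same $L^2$ Betti numbers, and A. Efremov [E] did the same for the Novikov–Shubin invariants. Both results follow from the theorem with which M. Farber's paper [Fa] culminates (Theorems 7.3 and 7.9): the combinatorial and analytic complexes are chain homotopy equivalent, and so have the same *extended cohomology*. Our aim is to give a simpler proof of this theorem.

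The proof in [Fa] has two stages. The first compares Čech cochains with smooth forms, using A. Weil's double complex [W], [BT] and an induction on mapping cones. The second compares smooth forms with Sobolev forms, using the heat operator and a contour integral of a resolvent. This stage rests on elliptic theory for bundles with infinite dimensional fibers, cf. [BFKM]. M. Shubin [S] proved a companion theorem, for finitely generated fibers, by means of the Witten deformation.

The difficulty is that a homotopy in the Sobolev complex must *gain one derivative*. The cone operator $R$ of the classical Poincaré lemma does not do so. We replace it by
$$h=T+RS,$$
where $S$ is convolution with a bump function and $T$ is the standard homotopy between $S$ and the identity. The term $RS$ is smoothing. The term $T$ commutes with translations, so Plancherel's theorem suffices to show that it gains a derivative. With this choice, Weil's argument treats smooth and Sobolev forms simultaneously, and the second stage disappears.

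The ingredients have a history. The operators $S$ and $T$ are those of G. de Rham's regularization [dR, §15]. A. Baldi, B. Franchi and P. Pansu [BFP] also construct primitives by smoothing first, starting from a truncated kernel of $d^*\Delta^{-1}$. Poincaré operators which gain a derivative are known: M. Costabel and A. McIntosh [CM] show that the cone operator, averaged over its vertex, is pseudodifferential of order $-1$. Their operator could replace $h$, at the cost of estimating all derivatives of a variable symbol and invoking the Sobolev continuity of pseudodifferential operators. Our inequality (2-5) is the simplest instance of their symbol estimate. The algebraic Lemma 3.2 is a form of the Brown–Gugenheim perturbation lemma, cf. [MS, §2]. Pansu [P] used such a lemma for $L^p$ cohomology, see also [BR, Lemma A.3]. Our contribution is the observation that the elementary operator $h$ does all the analytic work in Farber's theorem. None of the results just mentioned is assumed below.

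The theorem is stated in §1. The Poincaré lemma is proved in §2, and the proof is completed in §3.

## §1. The De Rham theorem

In this section we recall the setting of [Fa, §7] and state the result.

**1.1. Flat Hilbertian bundles.** Fix a complex algebra $\mathcal A$ with involution. A *Hilbertian module* is a $*$-representation of $\mathcal A$ by bounded operators on a Hilbert space, in which we retain the topology but not the scalar product. Let $\mathcal C_{\mathcal A}$ be the category of all Hilbertian modules, and $\mathcal F_{\mathcal A}$ the category of Fréchet spaces with an action of $\mathcal A$. In both, the morphisms are the continuous $\mathcal A$-linear maps.

Let $X$ be a closed smooth manifold of dimension $n$. Let $\mathcal E\to X$ be a *flat Hilbertian bundle*: its fiber $\mathcal M$ is a Hilbertian module, and its transition functions are locally constant automorphisms of $\mathcal M$. We fix a Hilbert norm on $\mathcal M$. No finiteness of $\mathcal M$ and no unitarity of the monodromy is assumed.

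**1.2. The three complexes.** For open $V\subset X$, let $A^q(V,\mathcal E)$ be the space of smooth $\mathcal E$-valued $q$-forms on $V$. The exterior derivative, taken in flat trivializations, defines a differential $\nabla$. The *De Rham complex* $(A^*(X,\mathcal E),\nabla)$ lies in $\mathcal F_{\mathcal A}$.

Let $A^q_{(s)}(X,\mathcal E)$ be the completion of $A^q(X,\mathcal E)$ in the Sobolev norm of order $s$. Each integer $m\ge n$ gives a *Sobolev–De Rham complex* in $\mathcal C_{\mathcal A}$:
$$0\to A^0_{(m)}(X,\mathcal E)\xrightarrow{\nabla}A^1_{(m-1)}(X,\mathcal E)\xrightarrow{\nabla}\cdots\xrightarrow{\nabla}A^n_{(m-n)}(X,\mathcal E)\to0.\tag{1-1}$$

Let $\mathcal U=\{U_i\}$ be a finite *good* open cover of $X$. This means that every nonempty intersection $U_I=U_{i_0}\cap\dots\cap U_{i_p}$, where $I=(i_0,\dots,i_p)$, is diffeomorphic to $\mathbb R^n$. Since $U_I$ is simply connected, $\mathcal E$ has a flat trivialization over it. The *Čech complex* $C^*(\mathcal U,\mathcal E)$ consists of the alternating families $(c_I)$ of flat sections over the sets $U_I$, with differential
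$$(\delta c)_{i_0\dots i_{p+1}}=\sum_j(-1)^j c_{i_0\dots\widehat{i_j}\dots i_{p+1}}.\tag{1-2}$$
Its terms are finite sums of copies of $\mathcal M$, so it lies in $\mathcal C_{\mathcal A}$.

**1.3. Theorem** (Farber [Fa, Theorems 7.3 and 7.9]). *There is a chain map $f:C^*(\mathcal U,\mathcal E)\to A^*(X,\mathcal E)$ such that:*

*(a) $f$ is a chain homotopy equivalence in $\mathcal F_{\mathcal A}$;*

*(b) for every integer $m\ge n$, the map $f$, regarded as a map into (1-1), is a chain homotopy equivalence in $\mathcal C_{\mathcal A}$.*

The proof is given in 3.3. It uses only smooth forms until its last step, and keeps track of the topologies as follows.

**1.4. Regular maps.** For a compact set $Q$ in a coordinate chart over which $\mathcal E$ is flatly trivialized, and an integer $s\ge0$, put
$$|\omega|_{s,Q}=\max_{|\alpha|\le s}\sup_Q|\partial^\alpha\omega|,\qquad
\|\omega\|_{s,Q}^2=\sum_{|\alpha|\le s}\int_Q|\partial^\alpha\omega|^2dx.$$
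A change of chart or trivialization gives equivalent seminorms.

For $n\le m<\infty$, the *$m$-topology* on $A^q(V,\mathcal E)$ is defined by the seminorms $\|\cdot\|_{m-q,Q}$ with $Q\subset V$. The *$\infty$-topology* is defined by all the seminorms $|\cdot|_{s,Q}$ with $Q\subset V$. For $V=X$ these are, respectively, the topology induced from (1-1) and the Fréchet topology. On the flat sections over $U_I$, each of them is the topology of $\mathcal M$.

Call a linear map *regular* if it commutes with $\mathcal A$ and is continuous in the $m$-topologies for every $m=n,n+1,\dots,\infty$. The restriction maps and $\nabla$ are regular. So are sums and compositions of regular maps.

## §2. The Poincaré lemma

This section contains all the analysis. A $q$-form on $\mathbb R^n$ will be viewed as a function with values in the Hilbert space $\Lambda^q(\mathbb R^n)^*\otimes\mathcal M$. We write $\iota_y$ for contraction with a vector $y$, and $Q_r$ for the closed ball of radius $r$ about $0$. The letter $c$ denotes constants independent of the form.

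**2.1. Lemma.** *There are regular maps $h:A^q(\mathbb R^n,\mathcal M)\to A^{q-1}(\mathbb R^n,\mathcal M)$ such that $dh+hd=1$ in all degrees $q>0$.*

*Proof.* Choose a smooth function $\varphi$ supported in $Q_1$ with $\int\varphi=1$. For a $q$-form $\omega$ set
$$
\begin{aligned}
(R\omega)(x)&=\int_0^1t^{q-1}\,\iota_x\omega(tx)\,dt,\\
(S\omega)(x)&=\int\varphi(y)\,\omega(x-y)\,dy,\\
(T\omega)(x)&=\int_0^1\!\!\int\varphi(y)\,\iota_y\omega(x-ty)\,dy\,dt,
\end{aligned}\tag{2-1}
$$
with $R=T=0$ on functions. Cartan's formula, for the radial vector field and for the constant field $y$, gives for $q>0$
$$
\begin{aligned}
(dR+Rd)\omega(x)&=\int_0^1\frac{d}{dt}\bigl(t^q\omega(tx)\bigr)dt=\omega(x),\\
(dT+Td)\omega(x)&=-\int\varphi(y)\int_0^1\frac{d}{dt}\,\omega(x-ty)\,dt\,dy=(\omega-S\omega)(x).
\end{aligned}\tag{2-2}
$$
Put $h=T+RS$. Since $S$ commutes with $d$, we get $dh+hd=(1-S)+S=1$ in positive degrees. The operators (2-1) commute with every bounded operator on $\mathcal M$, and hence with $\mathcal A$.

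Differentiation under the integral sign gives, for all $s$ and $r$,
$$|R\omega|_{s,Q_r}\le c|\omega|_{s,Q_r},\qquad |T\omega|_{s,Q_r}\le c|\omega|_{s,Q_{r+1}},\qquad |S\omega|_{s,Q_r}\le c\|\omega\|_{0,Q_{r+1}}.\tag{2-3}$$
For the last inequality, put the derivatives on $\varphi$ and apply Cauchy–Schwarz. Thus $h$ is continuous in the $\infty$-topology. To treat finite $m$ it suffices to prove
$$\|h\omega\|_{s+1,Q_r}\le c\|\omega\|_{s,Q_{r+2}}\qquad(s\ge0).\tag{2-4}$$
The summand $RS$ satisfies this bound by (2-3). It remains to consider $T$.

Let $\eta$ be a smooth form with compact support, and put $\varphi_j(y)=y_j\varphi(y)$. Taking Fourier transforms in (2-1), we find
$$\widehat{T\eta}(\xi)=\sum_{j=1}^n a_j(\xi)\,\iota_{e_j}\widehat\eta(\xi),\qquad a_j(\xi)=\int_0^1\widehat{\varphi_j}(t\xi)\,dt,$$
where $e_1,\dots,e_n$ is the standard basis. Since $\widehat{\varphi_j}$ decreases rapidly,
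$$|a_j(\xi)|\le c\int_0^1\frac{dt}{(1+t|\xi|)^2}=\frac{c}{1+|\xi|}.\tag{2-5}$$
Plancherel's theorem holds for functions with values in a Hilbert space, as one sees by expanding in an orthonormal basis. It shows that $\|\eta\|_{s,\mathbb R^n}$ is equivalent to the $L^2$ norm of $(1+|\xi|)^s\widehat\eta$. Hence (2-5) gives
$$\|T\eta\|_{s+1,\mathbb R^n}\le c\|\eta\|_{s,\mathbb R^n}.$$
Take $\eta=\chi\omega$, where $\chi$ is smooth, supported in $Q_{r+2}$, and equal to $1$ near $Q_{r+1}$. Then $T\eta=T\omega$ near $Q_r$, and (2-4) follows. $\square$

## §3. Passage from local to global

In this section we assemble the local homotopies by a finite geometric series, and then draw two corollaries.

**3.1. Double complexes.** Let $K=\bigoplus_{p,q\ge0}K^{pq}$ have anticommuting differentials $D'$ and $D''$ of bidegrees $(1,0)$ and $(0,1)$. We view $K$ as a complex with differential $D=D'+D''$, graded by $p+q$. Then
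$$B=\ker\,[D':K^{0,*}\to K^{1,*}]$$
is a subcomplex.

**3.2. Lemma.** *Suppose that $k:K\to K$ has bidegree $(-1,0)$ and satisfies $D'k+kD'=1$ on $K^{pq}$ for $p>0$. Then there are a chain map $P:K\to B\subset K$ and a map $G:K\to K$ of degree $-1$ with*
$$P|_B=1,\qquad 1-P=DG+GD.\tag{3-1}$$
*In each degree, $P$ and $G$ are polynomials in $D$ and $k$.*

*Proof.* Consider the chain map $N=1-Dk-kD$. Since $k$ vanishes on $K^{0,*}$, we have $N|_B=1$.

For $p>0$, the map $N$ equals $-D''k-kD''$ on $K^{pq}$, and so lowers $p$ by one. On $K^{0q}$ it equals $1-kD'$, and there it takes values in $B$, because
$$D'(1-kD')=D'-(1-kD')D'=0.$$
Therefore $N^{p+1}K^{pq}\subset B$. In each degree the powers $N^l$ are thus eventually constant, and $kN^l$ is eventually zero. Let $P$ be the eventual value of $N^l$, and let $G=\sum_{l\ge0}kN^l$. Then
$$DG+GD=\sum_{l\ge0}(1-N)N^l=1-P.\qquad\square$$

**3.3. Proof of Theorem 1.3.** Let $K^{pq}$ be the space of alternating families of forms $\omega_I\in A^q(U_I,\mathcal E)$, where $I=(i_0,\dots,i_p)$. As a finite sum of spaces of forms, it carries the topologies of 1.4. Put $D'=\delta$, given by (1-2), and $D''=(-1)^p\nabla$. Both maps are regular.

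The kernel of $D'$ in $K^{0,*}$ is the De Rham complex $A=A^*(X,\mathcal E)$. The kernel of $D''$ in $K^{*,0}$ is the Čech complex $C=C^*(\mathcal U,\mathcal E)$. These identifications respect all the topologies. For $C$ this was noted in 1.4. For $A$ it holds because every compact set is a finite union of compact sets, each lying in some $U_i$.

Choose a smooth partition of unity $\{\rho_i\}$ with $\operatorname{supp}\rho_i\subset U_i$. For $p>0$ put
$$(k\omega)_{i_0\dots i_{p-1}}=\sum_i\rho_i\,\omega_{i\,i_0\dots i_{p-1}},\tag{3-2}$$
each term being extended by zero, and put $k=0$ for $p=0$. By the Leibniz rule, a seminorm of the $i$-th term over $Q$ is at most a constant times the corresponding seminorm of $\omega_{i\,i_0\dots i_{p-1}}$ over $Q\cap\operatorname{supp}\rho_i$. So $k$ is regular. From (1-2) and $\sum\rho_i=1$ we get $\delta k+k\delta=1$ for $p>0$. Lemma 3.2 now gives regular maps $P:K\to A$ and $G$ satisfying (3-1).

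Next identify each nonempty $U_I$ with $\mathbb R^n$, and trivialize $\mathcal E$ flatly over it. Let $k'$ act on each summand of $K^{pq}$ as $(-1)^ph$, with $h$ from Lemma 2.1. Then $k'$ is regular, and $D''k'+k'D''=1$ for $q>0$. Lemma 3.2, with $p$ and $q$ interchanged, gives regular maps $P':K\to C$ and $G'$ satisfying the analogue of (3-1).

Define chain maps $f=P|_C:C\to A$ and $g=P'|_A:A\to C$. Put $H=PG'|_A$ and $H'=P'G|_C$. Then
$$
\begin{aligned}
1-fg&=P(1-P')|_A=\nabla H+H\nabla,\\
1-gf&=P'(1-P)|_C=\delta H'+H'\delta.
\end{aligned}\tag{3-3}
$$
All four maps $f,g,H,H'$ are regular. Their continuity for $m=\infty$ proves (a). For finite $m$, the complex $C$ is complete, and the completion of $A$ is (1-1). The four maps extend to the completions, and (3-3) persists by continuity. This proves (b). $\square$

**3.4. Extended cohomology.** Recall from [Fa, §§1, 5] that the objects of the extended category are the morphisms $(\alpha:Y'\to Y)$ of $\mathcal C_{\mathcal A}$. A morphism from this object to $(\beta:W'\to W)$ is a morphism $u:Y\to W$ such that $u\alpha$ factors through $\beta$, taken modulo those $u$ which themselves factor through $\beta$. The $p$-th extended cohomology of a complex $(Y^*,\partial)$ is the object $(\partial:Y^{p-1}\to Z^p)$, where $Z^p$ is the module of cocycles.

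**3.5. Corollary.** *For all $m\ge n$ and all finite good covers $\mathcal U$, the complexes (1-1) and $C^*(\mathcal U,\mathcal E)$ have isomorphic extended cohomology. Up to isomorphism, it therefore depends neither on $m$ nor on $\mathcal U$.*

*Proof.* A chain map acts on extended cohomology by restriction to cocycles. A map of the form $\partial H+H\partial$ restricts to $\partial H$, and so acts as zero. By (3-3), $f$ and $g$ induce mutually inverse morphisms. $\square$

The same maps also serve for the complex with unbounded differential considered by Shubin [S].

**3.6. Corollary.** *The maps $f,g,H$ are bounded when forms of every degree are given the $L^2$ norm. Their extensions give a chain homotopy equivalence between $C^*(\mathcal U,\mathcal E)$ and the complex of $L^2$ forms whose differential is the closure $\overline\nabla$ of $\nabla$.*

*Proof.* Use the seminorms $\|\cdot\|_{0,Q}$ in all degrees. The maps $\delta$ and $k$ are continuous, and so is $k'$, by (2-4). The operator $D''k+kD''$ is given, up to sign, by (3-2) with $d\rho_i\wedge$ in place of $\rho_i$. The operator $D''k'+k'D''$ is the identity for $q>0$, and for $q=0$ it is $\omega\mapsto\omega-(S\omega)(0)$ on each summand. Both are continuous.

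Hence the map $N$ is continuous in both applications of Lemma 3.2, and so are $f,g,H$. By approximation in the graph norm, the extension of $H$ preserves the domain of $\overline\nabla$, and on that domain $\delta g=g\overline\nabla$ and $1-fg=\overline\nabla H+H\overline\nabla$. The identities on $C$ are unchanged. $\square$
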